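\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{ThmOne}{Theorem \ref{thm:cert}}
\newtheorem*{ThmTwo}{Theorem \ref{thm:hard}}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand\defn[1]{{\bf #1}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\Horn{{\tt HORN}}
\newcommand\LR{{\tt LR}}
\newcommand\NP{{\sf NP}}
\newcommand\coNP{{\sf coNP}}
\newcommand\PP{{\sf P}}
\newcommand\NC{{\sf NC}}
\newcommand\eps{\varepsilon}
\newcommand\into{\hookrightarrow}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\ext{ext}

\begin{document}
\pagestyle{plain}

\title{Certificates and circuits for Horn's problem \\ with large multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
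\maketitle

\begin{abstract}
Horn's problem asks whether there are $n\times n$ Hermitian matrices with given spectra and sum zero. The known algorithms take time polynomial in $n$. When each eigenvalue is listed once, with its multiplicity in binary, this is exponential in the length of the input.

We show that in this encoding both answers have certificates that can be checked in polynomial time, so the problem lies in $\NP\cap\coNP$. The same holds for positivity of Littlewood-Richardson coefficients of partitions specified by their corners. The certificates are exceptional sequences on a star-shaped quiver.

We also show that these problems are $\PP$-hard. Whether they lie in $\PP$ remains open.
\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction, and summary of results}

A \defn{spectrum of size $n$} is a list of integers $\lambda_1>\dots>\lambda_k$, together with positive multiplicities $m_1,\dots,m_k$ adding to $n$. We consider two decision problems, in which \emph{all integers, including the multiplicities, are written in binary}.
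\begin{itemize}
\item $\Horn$: given finitely many spectra of the same size, are there Hermitian matrices with these spectra whose sum is zero?
\item $\LR$: given partitions $\lambda,\mu,\nu$, each as a list of distinct parts with multiplicities, is the Littlewood-Richardson coefficient $c_{\lambda\mu}^\nu$ nonzero?
\end{itemize}
The length of an input is governed by the number of distinct eigenvalues (or corners of the Young diagrams) and by the logarithms of the numbers involved. In particular $n$ may be exponential in it.

This is the natural encoding when there are few distinct eigenvalues. For example, a tight fusion frame is a list of orthogonal projections of $\CC^n$, of given ranks, whose sum is scalar. Its existence is an instance of $\Horn$. For equal ranks it is decided by a variant of Euclid's algorithm \cite{CFMWZ}, and for arbitrary ranks by a Littlewood-Richardson coefficient \cite{BLR}.

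The work of Klyachko \cite{Kl} and Knutson and Tao \cite{KT} solves Horn's problem and identifies it with Littlewood-Richardson positivity. It leads to algorithms polynomial in $n$ and in the bit length of the eigenvalues \cite{DM,MNS,BI}. For $\Horn$ and $\LR$ these take exponential time. The usual witnesses are also too long, since a solution, or a hive, has on the order of $n^2$ entries. A violated Horn inequality may be short, but its validity is another instance of $\LR$. Certificates for general moment polytopes were given in \cite{BCMW}, again of length polynomial in the dimension.

Our main result replaces the dependence on $n$ by a dependence on $\log n$.

\begin{ThmOne}[in \S\ref{sec:cert}]
$\Horn$ and $\LR$ lie in $\NP\cap\coNP$.
\end{ThmOne}

So neither problem is $\NP$-hard unless $\NP=\coNP$. The certificates come from the description by Derksen and Weyman \cite{DW} of the cone of semistable weights of a quiver. The work lies in checking them quickly. A theorem of Igusa and Schiffler \cite{IS} reduces most of this to recognizing real roots of a star-shaped diagram, which we do in polynomial time in \S\ref{sec:roots}.

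Our second result is a lower bound.

\begin{ThmTwo}[in \S\ref{sec:circuits}]
$\Horn$ and $\LR$ are $\PP$-hard under $\NC$ reductions. This remains true for three matrices, and for coefficients $c_{\lambda\mu}^\nu$ with $\mu$ a rectangle.
\end{ThmTwo}

Thus neither has a fast parallel algorithm unless $\PP=\NC$. We know of no earlier certificates or hardness results for this encoding.

These theorems fall short of determining the complexity exactly. We have no efficient way to \emph{find} the certificates, and do not prove that $\Horn$ is in $\PP$. Also, theorem \ref{thm:hard} uses exponentially large multiplicities, and says nothing about spectra written out in full.

\section{Generic flags and star quivers}\label{sec:flags}

We use the solution of Horn's problem in two forms. See \cite{Kl,KT,KTW} and the survey \cite{Fu}.

The first concerns partitions $\lambda^1,\dots,\lambda^r,\nu$ with at most $n$ parts. The Schur function $s_\nu$ occurs in $\prod_a s_{\lambda^a}$ if and only if there are $n\times n$ Hermitian matrices with eigenvalues $\lambda^1,\dots,\lambda^r$ whose sum has eigenvalues $\nu$.

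\begin{Lemma}\label{lem:three}
$\Horn$ reduces in $\NC$ to $\LR$ with $\mu$ a rectangle, and $\LR$ reduces in $\NC$ to $\Horn$ with three spectra.
\end{Lemma}

\begin{proof}
The second reduction is the statement above with $r=2$. For the first, add an integer $c_a\geq0$ to the $a$th spectrum to make it a partition $\lambda^a$, and let $c=\sum_a c_a$. The question becomes whether $s_{(c^n)}$ occurs in $\prod_a s_{\lambda^a}$.

Place the diagrams $\lambda^a$ corner to corner, giving each of them $n$ rows. The result is a skew shape $\nu/\lambda$ with $s_{\nu/\lambda}=\prod_a s_{\lambda^a}$, so we are asking whether $c_{\lambda,(c^n)}^\nu\ne0$. The distinct parts of $\lambda$ and $\nu$, and their multiplicities, are sums of the given numbers.
\end{proof}

For the second form, let $(\lambda^a_j,m^a_j)_{1\le j\le k_a}$ be spectra of size $n$. For each $a$ choose a flag $0=F^a_0<\dots<F^a_{k_a}=V=\CC^n$ with $\dim F^a_j/F^a_{j-1}=m^a_j$. For $U\le V$ put
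\begin{equation}\label{eqn:sigma}
\sigma(U)=\sum_a\Big(\lambda^a_{k_a}\dim U+\sum_{j<k_a}(\lambda^a_j-\lambda^a_{j+1})\dim(U\cap F^a_j)\Big).
\end{equation}

\begin{Proposition}[\cite{Kl}]\label{prop:kly}
Matrices with these spectra and sum zero exist if and only if, for generic flags, $\sigma(V)=0$ and $\sigma(U)\le0$ for every $U\le V$.
\end{Proposition}

We will read this in the language of quivers, as in \cite{CBG}. Let $Q$ be a quiver with $N$ vertices and no oriented cycles. Its \defn{Euler form} is
\[
\langle\alpha,\beta\rangle=\sum_x\alpha_x\beta_x-\sum_{x\to y}\alpha_x\beta_y ,
\]
which equals $\dim\Hom(A,B)-\dim\Ext(A,B)$ for representations $A,B$ of dimensions $\alpha,\beta$. Write $A\perp B$ if both spaces vanish, and $\ext(\alpha,\beta)$ for the generic value of $\dim\Ext(A,B)$.

Write $\beta\into\alpha$ if the generic representation of dimension $\alpha$ has a subrepresentation of dimension $\beta$. For a linear function $\sigma$ on $\RR^N$, call $\alpha$ \defn{$\sigma$-semistable} if $\sigma(\alpha)=0$ and $\sigma(\beta)\le0$ whenever $\beta\into\alpha$. Call it \defn{$\sigma$-stable} if the inequalities are strict for $\beta\ne0,\alpha$. The $\sigma$ for which $\alpha$ is semistable form a polyhedral cone $\Sigma(\alpha)$. Finally, let $\sigma_\beta:=-\langle\,\cdot\,,\beta\rangle$.

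We need three results of Schofield \cite{Sch}.
\begin{enumerate}
\item[(S1)] $\beta\into\alpha$ if and only if $\ext(\beta,\alpha-\beta)=0$. In this case the variety of such subrepresentations of a generic representation has dimension $\langle\beta,\alpha-\beta\rangle$.
\item[(S2)] $\ext(\alpha,\beta)=\max\{\sigma_\beta(\alpha'):\alpha'\into\alpha\}$. Hence $\sigma_\beta\in\Sigma(\alpha)$ if and only if $A\perp B$ for some (equivalently, generic) $A,B$ of dimensions $\alpha,\beta$.
\item[(S3)] If $\alpha$ is a \defn{Schur root}, meaning that its generic representation has only scalar endomorphisms, then $\alpha$ is $\sigma$-stable for some $\sigma$.
\end{enumerate}

A \defn{star} is a quiver with three arms
\[
(a,1)\to(a,2)\to\dots\to(a,k_a),\qquad a=1,2,3,
\]
whose ends $(a,k_a)$ are identified to a single vertex $0$. We allow $k_a=1$, so every connected full subquiver of a star is a star.

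Three flags form a representation of a star, with $\alpha_{(a,j)}=\dim F^a_j$. In \eqref{eqn:sigma} each $\dim(U\cap F^a_j)$ has a positive coefficient. So proposition \ref{prop:kly}, for three spectra, says exactly that $\alpha$ is $\sigma$-semistable for the corresponding linear function $\sigma$.

\section{Recognizing real roots of a star}\label{sec:roots}

Fix a star, and let $\kappa=\max_a k_a$. Describe $\gamma\in\ZZ^N$ by its \defn{rank} $n=\gamma_0$ and its \defn{entries} $m^a_j=\gamma_{(a,j)}-\gamma_{(a,j-1)}$, where $\gamma_{(a,0)}=0$. On each arm the entries add to $n$. The symmetrized Euler form is
\[
(\gamma,\gamma'):=\langle\gamma,\gamma'\rangle+\langle\gamma',\gamma\rangle=\sum_{a,j}m^a_j\,{m'}^a_j-nn' .
\]
When $(\rho,\rho)=2$, let $s_\rho\gamma=\gamma-(\gamma,\rho)\rho$. The Weyl group $W$ is generated by the reflections in the standard basis vectors $e_x$, and the \defn{real roots} are the $W$-translates of the $e_x$. Each real root is either $\ge0$ or $\le0$.

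The reflections at vertices $x\ne0$ generate the permutations of the entries within each arm. Any entry can therefore be moved to the position $j=1$, where it is a coordinate of $\gamma$. Hence
\begin{equation}\label{eqn:signs}
\text{no entry of a real root of nonzero rank has sign opposite to the rank.}
\end{equation}

The classical test for a root sorts the entries, reflects in $e_0$, and repeats. This is the numerical part of Katz's algorithm \cite{Katz}. It can be exponentially slow: if $\delta$ is the null root of an affine subdiagram, then $e_0+t\delta$ takes on the order of $t$ steps. We show that slowness occurs only near such a $\delta$, and that there one reflection can replace a long run. Shortcuts of this kind are familiar from Euclid's algorithm and from \cite{AHT}.

\begin{Lemma}\label{lem:step}
Let $\eps=10^{-4}\kappa^{-4}$. Suppose that $(\gamma,\gamma)=2$, that $\gamma$ has rank $n>0$, and that its entries are nonnegative. In polynomial time one can either decide whether $\gamma$ is a real root, or find an element of $W\gamma$ with rank in $[0,(1-\eps)n]$.
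\end{Lemma}

\begin{proof}
Sort each arm so that its entries increase, and let $M_a\ge n/\kappa$ be the last entry. Put $d=(\gamma,e_0)=M_1+M_2+M_3-n$. Since the squares of the entries add to $n^2+2$,
\begin{equation}\label{eqn:noether}
\sum_{a,j}m^a_j(M_a-m^a_j)=nd-2 .
\end{equation}

Suppose first that $d\ge\eps n$. Then $s_{e_0}\gamma$ has rank $n-d\le(1-\eps)n$. If this rank is negative, then $\gamma$ is a real root only if $\gamma=e_0$, because $s_{e_0}$ permutes the other positive roots. Either way we are done.

Now suppose $d<\eps n$. Call an entry on arm $a$ \defn{large} if it exceeds $M_a/2$, and \defn{small} otherwise. Let $p_a$ be the number of large entries and $z_a$ the sum of the small ones. By \eqref{eqn:noether}, both $z_a$ and $\sum_{\text{large}}(M_a-m^a_j)$ are less than $2\eps\kappa n$. Their difference is $n-p_aM_a$, so $|M_a/n-1/p_a|<2\eps\kappa$. Adding over the arms,
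\[
\Big|\frac1{p_1}+\frac1{p_2}+\frac1{p_3}-1\Big|<7\eps\kappa<\frac1{p_1p_2p_3}.
\]
The left side must therefore vanish, and $(p_1,p_2,p_3)$ is a permutation of $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.

The vectors whose entries vanish in the small positions form the root lattice of an affine subdiagram $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$. In that lattice every $\rho$ with $(\rho,\rho)=2$ is a real root \cite[proposition 5.10]{Kac2}. Its null root $\delta$ has rank $L=\max p_a\in\{3,4,6\}$, and entries $L/p_a$ in the large positions. Let
\[
\ell:=-(\gamma,\delta)=L\sum_a z_a/p_a,\qquad\text{so that}\qquad \sum_a z_a\le\ell\le n/100 .
\]
If $\ell=0$, then $\gamma$ lies in the affine lattice and is a real root. Assume $\ell>0$.

Let $x_a=M_a-(n-z_a)/p_a\ge 0$ be the excess of $M_a$ over the mean of the large entries on its arm. Then $x:=\sum_a x_a=d+\ell/L$. The deviations of those entries from their mean add to zero and lie in $[-(p_a-1)x_a,\,x_a]$. So their squares add to at most $p_a(p_a-1)x_a^2\le30x_a^2$, and
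\[
n^2+2\le\sum_a\Big(\frac{(n-z_a)^2}{p_a}+30x_a^2+z_a^2\Big)\le n^2-\frac{n\ell}3+2\ell^2+30x^2 .
\]
As $\ell\le n/100$, this gives $x^2\ge n\ell/100\ge\ell^2$. Consequently $d\ge2x/3$, and $d^2\ge n\ell/225$.

Take $t=\lfloor d/2\ell\rfloor$ and the real root $\rho=e_0+t\delta$. Then $(\gamma,\rho)=d-t\ell\ge d/2$, and $\rho$ has rank $1+tL\ge d/2\ell$. Thus reflection in $\rho$ lowers the rank of $\gamma$ by at least
\[
d^2/4\ell\ \ge\ n/900\ \ge\ \eps n .
\]
It does not change the small entries, one of which is positive. So if the new rank is negative, \eqref{eqn:signs} shows that $\gamma$ is not a real root.
\end{proof}

\begin{Proposition}\label{prop:roots}
Given a star and a vector $\gamma\ge0$ in binary, one can decide in polynomial time whether $\gamma$ is a real root.
\end{Proposition}

\begin{proof}
Reject unless $(\gamma,\gamma)=2$. If the rank is zero, the only nonzero entries are a $1$ and a $-1$ on the same arm, so accept. If the rank is positive and some entry is negative, reject by \eqref{eqn:signs}. Otherwise apply lemma \ref{lem:step} and repeat. There are $O(\kappa^4\log(n+1))$ rounds. The numbers stay short, because the squares of the entries always add to the square of the rank plus $2$.
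\end{proof}

\section{Exceptional sequences as certificates}\label{sec:cert}

A representation $E$ is \defn{exceptional} if $\Hom(E,E)=\CC$ and $\Ext(E,E)=0$. Its dimension vector is then a positive real root and determines $E$; these vectors are the \defn{real} Schur roots. Every other Schur root $\gamma$ has $\langle\gamma,\gamma\rangle\le0$.

An \defn{exceptional sequence} is a list $\epsilon_1,\dots,\epsilon_s$ of dimension vectors of exceptional representations, with $E_i\perp E_j$ for $i<j$. It is \defn{complete} if $s=N$, and is then a basis of $\ZZ^N$. Every exceptional sequence can be completed by appending terms on the right \cite{CB}. If the vertices are numbered so that arrows point to smaller numbers, then $e_1,\dots,e_N$ is a complete exceptional sequence.

\begin{Proposition}\label{prop:exc}
On a star, complete exceptional sequences written in binary can be recognized in polynomial time.
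\end{Proposition}

\begin{proof}
By \cite[theorem 4.1]{IS}, positive real roots $\epsilon_1,\dots,\epsilon_N$ form a complete exceptional sequence if and only if $s_{\epsilon_1}\cdots s_{\epsilon_N}=s_{e_1}\cdots s_{e_N}$. This is an identity of integer matrices, and proposition \ref{prop:roots} tests the roots.
\end{proof}

Define a \defn{ray certificate} for a dimension vector $\alpha$ to be a complete exceptional sequence in which $\alpha=\sum_l a_l\epsilon_l$ with all $a_l\ge0$, together with a choice of one of the following conditions that it satisfies.
\begin{enumerate}
\item[(R)] $a_N=0$.
\item[(I)] For a specified $i<N$, the vector $\gamma=a_i\epsilon_i+a_{i+1}\epsilon_{i+1}$ is nonzero and $\langle\gamma,\gamma\rangle\le0$.
\end{enumerate}
Its \defn{line} is the set of $\beta\in\RR^N$ with $\langle\epsilon_l,\beta\rangle=0$ for all $l<N$ in case (R), and with $\langle\gamma,\beta\rangle=0$ and $\langle\epsilon_l,\beta\rangle=0$ for all $l\ne i,i+1$ in case (I).

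\begin{Lemma}\label{lem:sound}
The line of a ray certificate contains a nonzero dimension vector $\beta$, and $\sigma_\beta\in\Sigma(\alpha)$.
\end{Lemma}

\begin{proof}
In case (R), take $\beta=\epsilon_N$. Then $\bigoplus_l E_l^{a_l}\perp E_N$, and (S2) applies.

In case (I), let $\mathcal A$ be the smallest subcategory containing $E_i,E_{i+1}$ and closed under extensions, kernels and cokernels. Let $\mathcal B$ consist of the $B$ with $E_l\perp B$ for all $l\ne i,i+1$. Each is equivalent to the category of representations of an acyclic quiver with two vertices \cite{CB}.

Mutation past $E_{i+2},\dots,E_N$ is an equivalence $\Phi:D^b(\mathcal A)\to D^b(\mathcal B)$ \cite{Bo}. It comes with maps $X\to\Phi X$ whose cones lie in the triangulated category generated by $E_{i+2},\dots,E_N$. Therefore
\[
\RHom(X,B)\cong\RHom(\Phi X,B)\qquad\text{for }B\in\mathcal B .
\]

Say the quiver of $\mathcal B$ has $m$ arrows, all from vertex $1$ to vertex $2$. Since $\Phi$ preserves the Euler form, the class $\Phi\gamma$ is a nonzero multiple of a primitive vector $(p,q)$ with $p,q>0$ and $p^2+q^2\le mpq$. Such a vector is a Schur root \cite{Kac1}. By (S3) it is stable for some linear function, which vanishes on $(p,q)$ and is negative on $(0,1)$. Up to a positive scalar the only such function is $\sigma_{(mp-q,\,p)}$, and $mp-q>0$. So by (S2) there are nonzero $Y,B\in\mathcal B$ with $Y\perp B$, where $Y$ is indecomposable of class $(p,q)$.

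As $\mathcal A$ is hereditary, $\Phi^{-1}Y$ is a shift of some $X\in\mathcal A$, and $X\perp B$. The class of $X$ is primitive and proportional to $\gamma$. Both are nonnegative, so $\gamma=t\dim X$ for a positive integer $t$. Now
\[
X^t\oplus\bigoplus_{l\ne i,i+1}E_l^{a_l}\ \perp\ B ,
\]
and the left side has dimension $\alpha$. Take $\beta=\dim B$.
\end{proof}

For the converse we quote two results of Derksen and Weyman \cite[theorems 5.1 and 4.11]{DW}, in the case that we need. Let $R$ be a one-dimensional face of $\Sigma(\alpha)$.
\begin{enumerate}
\item[(D1)] There are Schur roots $\gamma_1,\dots,\gamma_{N-1}$, with generic representations perpendicular in this order, such that $\alpha$ is a positive integer combination of them and
\[
R=\{\sigma\in\Sigma(\alpha):\sigma(\gamma_1)=\dots=\sigma(\gamma_{N-1})=0\}.
\]
\item[(D2)] These roots can be refined to an exceptional sequence. That is, some exceptional sequence splits into $N-1$ consecutive blocks, with $\gamma_j$ a positive combination of the $j$th block.
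\end{enumerate}

\begin{Lemma}\label{lem:complete}
Suppose that all coordinates of $\alpha$ are positive. Then $\Sigma(\alpha)$ is generated by functions $\sigma_\beta$ coming from ray certificates of polynomial bit length.
\end{Lemma}

\begin{proof}
The cone contains no line. Indeed, if $\pm\sigma\in\Sigma(\alpha)$, then $\sigma$ vanishes on each term of a composition series of a generic representation, and hence on every $e_x$. So it is enough to treat a one-dimensional face $R$. Take $\gamma_1,\dots,\gamma_{N-1}$ as in (D1).

If all the $\gamma_j$ are real, they form an exceptional sequence. Completing it on the right gives a certificate of type (R). Its first $N-1$ terms are $\le\alpha$. Its last term is a primitive solution of the equations $\langle\gamma_j,\beta\rangle=0$, so is short by Cramer's rule.

Otherwise some $\gamma_j$ has $\langle\gamma_j,\gamma_j\rangle\le0$, and its block in (D2) has at least two terms. An exceptional sequence has at most $N$ terms. So this one is complete, that block has exactly two terms, and the other blocks have one. We obtain a certificate of type (I). All the $a_l$ are positive integers, so all the $\epsilon_l$ are $\le\alpha$.

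In both cases the function $\sigma_\beta$ of lemma \ref{lem:sound} is nonzero, lies in $\Sigma(\alpha)$, and vanishes on every $\gamma_j$. Hence it spans $R$.
\end{proof}

\begin{Proposition}\label{prop:NP}
Given a star, a dimension vector $\alpha$ and an integral $\sigma$, in binary, the property ``$\alpha$ is $\sigma$-semistable'' is in $\NP$.
\end{Proposition}

\begin{proof}
A representation is the direct sum of its restrictions to the connected components of its support, and is semistable exactly when they all are. Each component is a star. So we may assume that all coordinates of $\alpha$ are positive.

The witness consists of at most $N$ ray certificates, and nonnegative rationals $c_j$. The verifier checks each certificate, using proposition \ref{prop:exc} and linear algebra. It computes the primitive nonnegative vector $\beta_j$ on each line, and checks that $\sigma=\sum_j c_j\sigma_{\beta_j}$. By lemma \ref{lem:sound} it accepts only when $\sigma\in\Sigma(\alpha)$.

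Conversely, let $\sigma\in\Sigma(\alpha)$. By lemma \ref{lem:complete} and Carath\'eodory's theorem there is such an expression, with short certificates and linearly independent $\beta_j$. The $c_j$ are then short as well.
\end{proof}

\begin{Theorem}\label{thm:cert}
$\Horn$ and $\LR$ lie in $\NP\cap\coNP$.
\end{Theorem}

\begin{proof}
By lemma \ref{lem:three} and proposition \ref{prop:kly}, both problems reduce to deciding whether a dimension vector $\alpha$ on a star is $\sigma$-semistable. Proposition \ref{prop:NP} certifies the answer yes.

For the answer no, we may assume $\sigma(\alpha)=0$. The witness is a vector $0\le\beta\le\alpha$ with $\sigma(\beta)>0$, together with the witness from proposition \ref{prop:NP} that $\beta$ is $\sigma_{\alpha-\beta}$-semistable. By (S2) and (S1) this implies $\beta\into\alpha$, so $\alpha$ is not $\sigma$-semistable.

It remains to see that such a $\beta$ exists when $\alpha$ is not semistable. Among the subrepresentations of a generic representation, consider those on which $\sigma$ is maximal. They are closed under sums, because
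\[
\sigma(U+U')+\sigma(U\cap U')=\sigma(U)+\sigma(U').
\]
So there is a largest one, and it is the only subrepresentation of its dimension $\beta$. We have $\sigma(\beta)>0$. By (S1), $\ext(\beta,\alpha-\beta)=0$ and $\langle\beta,\alpha-\beta\rangle=0$. By (S2), $\beta$ is $\sigma_{\alpha-\beta}$-semistable.
\end{proof}

\begin{Remark}
For three spectra with $k$ distinct eigenvalues in all, each witness consists of $O(k^3)$ integers. The size $n$ of the matrices affects only the lengths of these integers, and does so logarithmically.
\end{Remark}

\section{Simulating circuits with flags}\label{sec:circuits}

We first make $\Horn$ evaluate a recurrence. Let $T\ge3$, and let $\alpha_1=1,\alpha_2,\dots,\alpha_T$ be positive integers. Let $\mathcal I$ be a multiset of intervals $[i,j]$ with $1\le i<j\le T$. For $s<t$, let $e(s,t)$ be the number of members of $\mathcal I$ that do \emph{not} contain both $s$ and $t$. Define
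\begin{equation}\label{eqn:rec}
u_1=1,\qquad u_t=\min\Big(\alpha_t,\ \sum_{s<t}e(s,t)\,u_s\Big).
\end{equation}

\begin{Lemma}\label{lem:rec}
From these data, with the $\alpha_t$ in binary, one can construct in $\NC$ an instance of $\Horn$ whose answer is yes if and only if $u_T=\alpha_T$.
\end{Lemma}

\begin{proof}
Let $n=\sum_t\alpha_t$ and $V=\CC^n$. Put $C_0=\{1,\dots,T-1\}$, and $C_I=C_0\setminus\{i,\dots,j-1\}$ for $I=[i,j]\in\mathcal I$. Take a generic decreasing flag $(F_t)_{t\in C_0}$ with $\dim F_t=\sum_{s>t}\alpha_s$. For each $a\in\{0\}\sqcup\mathcal I$, take a generic increasing flag $(G^a_t)_{t\in C_a}$ with $\dim G^a_t=\sum_{s\le t}\alpha_s$. Define
\begin{align*}
\tau(U)&=\sum_a\sum_{t\in C_a}\big(\dim(U\cap F_t)+\dim(U\cap G^a_t)-\dim U\big),\\
\sigma(U)&=\alpha_T\,\tau(U)+\alpha_T\dim(U\cap G^0_1)+\dim(U\cap G^0_{T-1})-\dim U .
\end{align*}
Every member of every flag has a positive coefficient in $\sigma$. So $\sigma$ has the form \eqref{eqn:sigma}, for spectra obtained by taking partial sums of the coefficients. This is our instance. Note that $\sigma(V)=0$.

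Since $V=F_t\oplus G^a_t$, each summand of $\tau(U)$ is at most zero, with equality exactly when $U$ splits along that direct sum. If $\tau(U)<0$ then $\sigma(U)\le0$. So only those $U$ that split along all these sums need be considered.

The opposite flags $F$ and $G^0$ give a grading $V=\bigoplus_t V_t$ with $\dim V_t=\alpha_t$. The conditions for $a=0$ say that $U=\bigoplus_t U_t$ is graded. For $I\in\mathcal I$ we can write $G^I_t=gG^0_t$ with $g=1+X^I$. Here $X^I$ has a generic block $V_s\to V_t$ for each $s<t$ not both in $I$, and its other blocks are zero.

The map $g$ preserves the partial flag $(F_t)_{t\in C_I}$ and acts trivially on its subquotients. The conditions for $a=I$ say that $g^{-1}U$ is graded for the coarser grading in which the $V_t$ with $t\in I$ are merged. Now $U$ is graded in this sense, and has the same associated graded as $g^{-1}U$. So the conditions hold if and only if $g^{-1}U=U$. For graded $U$, this means that every block of $X^I$ carries $U_s$ into $U_t$.

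Thus the $U$ with $\tau(U)=0$ are the subrepresentations of a generic representation of the quiver with $e(s,t)$ arrows from $s$ to $t$. On them,
\[
\sigma(U)=\alpha_T\dim U_1-\dim U_T .
\]
This is positive exactly when $U_1=V_1$ and $U_T\ne V_T$. The smallest subrepresentation containing $V_1$ has $\dim U_t=u_t$, by induction on $t$: the maps into $V_t$ are generic and independent of the earlier $U_s$. Now apply proposition \ref{prop:kly}.
\end{proof}

The numbers $e(s,t)$ are far from arbitrary, since they grow with the interval $[s,t]$. We can still prescribe them up to a term that is affine in $s$.

\begin{Lemma}\label{lem:intervals}
Given $h(s,t)\in\{0,1\}$ for $1\le s<t\le T$, one can construct $\mathcal I$, of cardinality $K\le3T^2$, with
\[
e(s,t)=K-3s(T+1-t)+h(s,t),\qquad 1\le e(s,t)\le K .
\]
\end{Lemma}

\begin{proof}
Set $h(s,t)=0$ when $s=0$ or $t=T+1$. Give $[i,j]$ the multiplicity
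\[
3-h(i,j)+h(i-1,j)+h(i,j+1)-h(i-1,j+1)\ \in\{1,\dots,5\}.
\]
The sum over $i\le s$ and $j\ge t$ telescopes to $3s(T+1-t)-h(s,t)$. Both $[1,2]$ and $[T-1,T]$ occur, and they cannot both contain $\{s,t\}$, so $e(s,t)\ge1$.
\end{proof}

To cancel the affine term, we will record each piece of information at two symmetrically placed indices. The signals will shrink geometrically along the circuit, as they do in the $\PP$-hardness proof for maximum flow \cite{GSS}.

\begin{Theorem}\label{thm:hard}
$\Horn$ and $\LR$ are $\PP$-hard under $\NC$ reductions. This remains true for three matrices, and for coefficients $c_{\lambda\mu}^\nu$ with $\mu$ a rectangle.
\end{Theorem}

\begin{proof}
Consider a circuit of NOR gates $1,\dots,G$. Gate $g$ has a set $\mathrm{in}(g)$ of at most two earlier gates as inputs, and a gate with no inputs is true. Deciding whether gate $G$ is false is $\PP$-complete \cite{GHR}, and we may assume $G\ge100$. By lemmas \ref{lem:three}, \ref{lem:rec} and \ref{lem:intervals}, it is enough to construct $h$ and $\alpha$ in $\NC$ so that $u_T=\alpha_T$ exactly when gate $G$ is false.

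An \defn{outcome} of $g$ is an assignment $\omega$ of truth values to $\mathrm{in}(g)$. It determines a value of $g$. Let $\omega_g$ be the outcome that actually occurs.

Begin the indices $1,\dots,T$ with $P=G^2$ \defn{idle} ones. Follow these with one block for each gate, in order. The indices in the block of $g$ are labeled by its outcomes, starting with the all-false outcome, and then by the same list reversed. The two indices with the same label are \defn{twins}, and their sum $c_g$ does not depend on the label. We have $T\le G^2+8G$.

Let $t$ lie in the block of $g$ and have label $\omega$. Put $h(s,t)=1$ when $s$ lies in the first half of the block of some $f\in\mathrm{in}(g)$, and the label of $s$ gives $f$ the value $\omega(f)$. In all other cases put $h(s,t)=0$. Lemma \ref{lem:intervals} now supplies $K$ and $e$. Let
\[
\Lambda=7T^2\ge2K+1,\qquad A_g=\Lambda^{G-g}.
\]
For $t$ in the block of $g$, define
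\[
D_t=\sum_{f<g}A_f\big(2K-3c_f(T+1-t)\big)+\sum_{f\in\mathrm{in}(g)}A_f+e(\bar t,t)A_g ,
\]
where $\bar t$ is the twin of $t$, and the last term is omitted if $\bar t>t$. Finally, put $\alpha_1=1$ and
\[
\alpha_t=\sum_{s<t}e(s,t)\alpha_s+
\begin{cases}
0&\text{if $t>1$ is idle,}\\
A_g-D_t&\text{if $t$ is in the block of $g$.}
\end{cases}
\]

These numbers are positive. Since $e\ge1$, we have $\alpha_P\ge2^{P-2}$. On the other hand $D_t\le(2K+1)\sum_fA_f\le2\Lambda^G$, which is less than $2^{P-2}$ because $G\ge100$. The $\alpha_t$ solve a unitriangular linear system with integer data of polynomial length, so they can be computed in $\NC$.

Let $d_t=\alpha_t-u_t$. Clearly $d_t=0$ for idle $t$. We claim that for $t$ in the block of $g$, with label $\omega$,
\[
d_t=\begin{cases}A_g&\text{if }\omega=\omega_g,\\ 0&\text{otherwise.}\end{cases}
\]
By \eqref{eqn:rec} and the definition of $\alpha_t$,
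\begin{equation}\label{eqn:deficit}
d_t=\max\Big(0,\ A_g-D_t+\sum_{s<t}e(s,t)\,d_s\Big).
\end{equation}
Assume the claim for all $s<t$. In the block of a gate $f<g$, exactly one pair of twins has $d_s\ne0$. That block therefore contributes $A_f(2K-3c_f(T+1-t))$ to the sum in \eqref{eqn:deficit}. It contributes a further $A_f$ precisely when $f\in\mathrm{in}(g)$ and $f$ has the value $\omega(f)$.

If $\omega=\omega_g$, all these further terms are present. Within the block of $g$, only an earlier twin of $t$ contributes. So the sum equals $D_t$, and $d_t=A_g$.

If $\omega\ne\omega_g$, some term $A_f\ge\Lambda A_g$ is missing, while the block of $g$ contributes at most $2KA_g$. So the sum is at most $D_t-A_g$, and $d_t=0$. This proves the claim.

The last index $T$ is labeled by the all-false outcome of gate $G$. Hence $d_T>0$ if and only if that gate is true.
\end{proof}

\end{document}
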